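\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\def\BC{{\mathbb{C}}}
\def\BF{{\mathbb{F}}}
\def\BL{{\mathbb{L}}}
\def\BN{{\mathbb{N}}}
\def\BQ{{\mathbb{Q}}}
\def\BZ{{\mathbb{Z}}}
\def\CA{{\mathcal{A}}}
\def\CB{{\mathcal{B}}}
\def\CC{{\mathcal{C}}}
\def\CL{{\mathcal{L}}}
\def\CM{{\mathcal{M}}}
\def\CN{{\mathcal{N}}}
\def\CV{{\mathcal{V}}}
\def\fY{{\mathfrak{Y}}}
\def\sA{{\mathsf{A}}}
\def\sF{{\mathsf{F}}}
\def\sX{{\mathsf{X}}}
\def\bm{{\boldsymbol{m}}}
\def\bn{{\boldsymbol{n}}}
\def\br{{\boldsymbol{r}}}
\def\bv{{\boldsymbol{v}}}
\def\bw{{\boldsymbol{w}}}
\def\bs{{\boldsymbol{\varsigma}}}
\def\bzero{{\boldsymbol{0}}}
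\def\bL{{\mathbf{L}}}
\def\bV{{\mathbf{V}}}
\def\nn{{\BN^I}}
\def\oij{{\overrightarrow{ij}}}
\def\oii{{\overrightarrow{ii}}}
\def\UU{{\mathscr{U}_q(\widehat{\mathfrak{g}}_Q)}}
\def\ww{{\wedge^\bullet}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Quantum loop groups and Birkhoff factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, unconditional proof that the double of the localized preprojective $K$-theoretic Hall algebra of a quiver is the quantum loop group defined by stable envelopes. The envelopes are recovered from simple Hecke correspondences by a Birkhoff factorization of unitriangular matrices.
\end{abstract}

\maketitle

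\section{Introduction}

\subsection{} Fix a finite quiver $Q$ with vertices $I$ and edges $E$; it may have loops and multiple edges. Its Nakajima varieties $\CM_{\bv,\bw}$, indexed by $\bv,\bw\in\nn$, are acted on by a torus $T$ and a framing group $G_\bw$. Let $\BF=\BQ(q^{\frac12},t_e)_{e\in E}$ be the field of equivariant parameters of $T$, and set
$$
K(\bw)=\bigoplus_{\bv\in\nn}K(\bw)_\bv,\qquad K(\bw)_\bv=K_{T\times G_\bw}(\CM_{\bv,\bw})\otimes_{\mathrm{Rep}_T}\BF .
$$
Two $\BF$-algebras act on all of these spaces. The first is the double $\CA=\CA^+\otimes\CA^0\otimes\CA^-$ of the preprojective $K$-theoretic Hall algebra. It acts by Hecke correspondences and tautological classes, giving a homomorphism
$$
\iota:\CA\longrightarrow\prod_{\bw\in\nn}\End(K(\bw)).
$$
The second is the quantum loop group $\UU$ of \cite{MO,OS}. It is the subalgebra of the same product generated by matrix coefficients of geometric $R$-matrices and by certain central elements. We use the definitions of \cite{N1}, which are recalled in Subsections \ref{sub:algebra} and \ref{sub:quantum group}.

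\begin{theorem}
\label{thm:main}
For every quiver $Q$, the map $\iota$ is injective with image $\UU$. Thus there is an isomorphism
$$
\CA\cong\UU
$$
which intertwines the two actions on $K(\bw)$, for all $\bw\in\nn$.
\end{theorem}

\noindent Negu\c{t} \cite[Theorem 1.8]{N1} proved this assuming a conjecture on the coproduct of $\UU$ \cite[Conjecture 1.5]{N1}. We make no such assumption.

\subsection{} View an $R$-matrix as a matrix in the auxiliary factor. Its entries are operators on $K(\bw)$ which depend rationally on a spectral parameter $u$. The proof has four steps.

\medskip
\noindent\textbf{Step 1:} Restricting stable envelopes to the fixed locus gives unitriangular matrices $J^\pm$. We have $R=(J^-)^\dagger\,\omega\,J^+$, where $\omega$ is a tautological class (Proposition \ref{prop:gauss}).

\medskip
\noindent\textbf{Step 2:} Letting $\CA^+$ act on the stable envelope of the vacuum gives a third unitriangular matrix $Y$, whose entries have coefficients in $\iota(\CA^+)$. By the support axiom, $Y=J^\pm P^\pm$, where the entries of $P^\pm$ are Laurent polynomials in $u$ (Proposition \ref{prop:factor}).

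\medskip
\noindent\textbf{Step 3:} By the degree axiom, this is a Birkhoff factorization. Its factors are obtained from $Y$ by multiplying entries and truncating series, so they too have coefficients in $\iota(\CA^+)$ (Proposition \ref{prop:birkhoff}). Hence $\UU\subset\iota(\CA)$. The three smallest entries of $R$ give the opposite inclusion.

\medskip
\noindent\textbf{Step 4:} Evaluation at isolated fixed points shows that $\iota$ is injective (Proposition \ref{prop:inj}).

\subsection{} An unconditional proof of Theorem \ref{thm:main} was given by Zhu \cite{Z}, who factors both algebras into slope and wall subalgebras and matches the factors. That paper also treats integral forms and Hopf structures, which we do not consider. The cohomological counterpart is due to Botta--Davison \cite{BD} and Schiffmann--Vasserot \cite{SV2}. The present proof needs no coproduct formula in $\UU$, no universal $R$-matrix, no slope subalgebras and no explicit construction of a stable envelope. It takes from the literature the construction of the two actions, standard properties of quiver varieties and stable envelopes, and the shuffle description of $\CA^+$ (Theorem \ref{thm:shuffle}). All of these are also inputs to \cite{N1}.

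Several ingredients are adapted from earlier work. From \cite{N1} come the pairing \eqref{eqn:pairing}, the argument for Lemma \ref{lem:cyclic} (found in cohomology in \cite{SV1}), the choice of the three entries in Step 3, and the argument for Step 4. Lemma \ref{lem:drinfeld} is the familiar appearance of Drinfeld's coproduct on a fixed locus \cite{VV1}, and the attracting set was studied as a module in \cite{Na2}. For quantum affine algebras and Yangians, triangular factors of $R$ are known to relate the Drinfeld and standard coproducts \cite{KT,GTW}; see also the algebraic stable maps of \cite{H}. The recursion in Step 3 is classical (see for instance \cite{CK}), and it parallels the inductive construction of stable envelopes in \cite{MO}. Our contribution is to run it with coefficients in $\CA^+$, for all framings at once.

\subsection{} We let $0\in\BN$, order $\nn$ coordinatewise, and write $\bs^i\in\nn$ for the $i$-th coordinate vector. The fraction $\frac{\CV'}{\CV}$ stands for $\CV'\otimes\CV^\vee$. For a $K$-theory class $\CC=\sum\pm x_k$, written in terms of Chern roots, put
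$$
\ww(\CC)=\prod(1-x_k)^{\pm1},\qquad \sdet(\CC)=\prod(-x_k)^{\pm1},\qquad p_d(\CC)=\sum\pm x_k^d .
$$
We use the localization formula in the following form \cite[Section 5.11]{CG}. Let $\pi:Y\to X$ be a proper map of smooth varieties, equivariant for a torus $S$, and let $\CC$ be the $S$-moving part of $\pi^*\Tan X-\Tan Y$ on $Y^S$. Then
\begin{equation}
\label{eqn:localization}
\pi_*(\alpha)\big|_{X^S}=\pi^S_*\Big(\alpha|_{Y^S}\cdot\ww(\CC^\vee)\Big).
\end{equation}

\section{The Hall algebra and Hecke correspondences}

\subsection{} Let $V_i$ and $W_i$ be vector spaces of dimensions $v_i$ and $w_i$. Consider collections of maps
$$
X_e:V_i\to V_j,\qquad Y_e:V_j\to V_i,\qquad A_i:W_i\to V_i,\qquad B_i:V_i\to W_i
$$
for $e=\oij\in E$ and $i\in I$, satisfying $\sum_e(X_eY_e-Y_eX_e)+\sum_iA_iB_i=0$. A collection is stable if the images of the $A_i$ generate $V$ under the $X_e,Y_e$. The variety $\CM_{\bv,\bw}$ is the quotient of the stable locus by $\prod GL(V_i)$, and the $V_i$ descend to bundles $\CV_i$ on it. The torus $T=\BC^*\times(\BC^*)^E$ scales the four kinds of maps by $t_e^{-1}$, $t_e/q$, $1$, $q^{-1}$ respectively, and $G_\bw=\prod GL(W_i)$.

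We recall some standard facts (see \cite[Section 7]{Na1}, and also \cite{MN}). The variety $\CM_{\bv,\bw}$ is smooth and projective over an affine variety, and its $T$-fixed locus is projective. The module $K(\bw)_\bv$ is free of finite rank over $\BF\otimes\mathrm{Rep}_{G_\bw}$, and the K\"unneth formula holds. The Euler pairing $\chi(\alpha\beta)$, defined by localization, is non-degenerate.

All our operators are linear over $\BF\otimes\mathrm{Rep}_{G_\bw}$. By freeness, identities between them may be checked over the field of rational functions on $T\times T_\bw$, where $T_\bw\subset G_\bw$ is a maximal torus. We do so whenever we divide by a class or take an adjoint.

\subsection{} A \textbf{framed class} on a variety is a collection $\bV=(\CV_i,W_i)_{i\in I}$ of $K$-theory classes. For two framed classes, set
\begin{align*}
H(\bV,\bV')&=\sum_{e=\oij}\frac{\CV'_j}{t_e\CV_i}-\sum_{i}\frac{\CV'_i}{\CV_i}+\sum_{i}\frac{\CV'_i}{W_i},\\
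N(\bV,\bV')&=H(\bV,\bV')+q^{-1}H(\bV',\bV)^\vee,\\
\varepsilon(\bV,\bV')&=\sdet\big(q^{-\frac12}H(\bV',\bV)^\vee\big),\\
\zeta(\bV,\bV')&=\varepsilon(\bV,\bV')\cdot\ww\big(N(\bV,\bV')^\vee\big).
\end{align*}
The first two are additive in each argument, and the last two are multiplicative. If $\bV$ is the tautological framed class on $\CM_{\bv,\bw}$, then $N(\bV,\bV)$ is the tangent class and $H(\bV,\bV)$ is the canonical polarization.

Abbreviate $N=N(\bV,\bV')$ and let $r$ be its rank. Since $N(\bV',\bV)^\vee=qN$ and $\varepsilon(\bV,\bV')/\varepsilon(\bV',\bV)=\sdet(q^{\frac12}N)$, we have
\begin{equation}
\label{eqn:omega}
\omega(\bV,\bV'):=\frac{\zeta(\bV,\bV')}{\zeta(\bV',\bV)}=q^{\frac r2}\,\frac{\ww(N)}{\ww(qN)} .
\end{equation}
Suppose that $N$ is $u$ or $u^{-1}$ times a class independent of a variable $u$. Then the expansions of \eqref{eqn:omega} at the two points $u\in\{0,\infty\}$ are
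\begin{equation}
\label{eqn:expansion}
q^{\pm\frac r2}\exp\left(\sum_{d\geq1}\frac{q^{\pm d}-1}{d}\,p_{\pm d}(N)\right).
\end{equation}
Finally, let $\kappa=\varepsilon(\bV,\bV)$, an invertible class on $\CM_{\bv,\bw}$. We equip $K(\bw)$ with the non-degenerate pairing
\begin{equation}
\label{eqn:pairing}
(\alpha,\beta)=\chi(\alpha\beta\kappa^{-1}),
\end{equation}
for which different graded pieces are orthogonal. Adjoints are denoted by $\dagger$.

\subsection{} The \textbf{Hecke correspondence} $\CN\subset\CM_{\bv+\bs^i,\bw}\times\CM_{\bv,\bw}$ consists of the pairs related by a surjection $V^+\twoheadrightarrow V^-$ whose kernel is killed by all arrows. The kernel is a line bundle $\CL$ at the vertex $i$. We regard it as a framed class $\bL$ with zero framing, so that $\bV^+=\bV^-+\bL$. The projections $\pi_\pm$ to the two factors are proper \cite[Section 5]{Na1}: their fibers are the projective spaces of embeddings of the kernel in $V^+$, and of extensions of $V^-$ by the kernel.

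The variety $\CN$ is smooth, with tangent class $N(\bV^-,\bV^+)-1$. Indeed, fix the kernel as a line in $V^+_i$. On stable collections which kill this line, the moment map is a submersion to $\bigoplus_j\Hom(V^-_j,V_j^+)$. This is because a covector annihilating its differential is a map $V^+\to V^-$ which commutes with the $X_e,Y_e$ and kills the images of the $A_j$, and such a map is zero by stability. Dividing by the stabilizer of the line gives the stated tangent class. Therefore
\begin{equation}
\label{eqn:normal}
\pi_+^*\Tan\CM_{\bv+\bs^i,\bw}-\Tan\CN=N(\bL,\bV^+)+1 .
\end{equation}

\subsection{}
\label{sub:algebra}
Let $\fY_\bn$ be the stack of $\bn$-dimensional collections $(X_e,Y_e)$ with $\sum_e(X_eY_e-Y_eX_e)=0$. The \textbf{$K$-theoretic Hall algebra} is
$$
\CA^+=\bigoplus_{\bn\in\nn}\CA_\bn,\qquad\CA_\bn=K_T(\fY_\bn)\otimes_{\mathrm{Rep}_T}\BF .
$$
Its product is convolution along extensions $0\to V'\to V\to V''\to0$, twisted by $\varepsilon(\bV'',\bV')^{-1}$. The element $e_{i,d}\in\CA_{\bs^i}$ is the structure sheaf of the zero representation times the $d$-th power of the tautological line bundle. Let $\CA^-$ be the opposite algebra, $x\mapsto x^\dagger$ the tautological anti-isomorphism $\CA^+\to\CA^-$, and $f_{i,d}=e_{i,d}^\dagger$. Let
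$$
\CA^0=\BF\big[a_{i,\pm d},\,b_{i,\pm d},\,q^{\pm\frac{v_i}2},\,q^{\pm\frac{w_i}2}\big]_{i\in I,\,d\geq1}.
$$
The double is the vector space $\CA=\CA^+\otimes\CA^0\otimes\CA^-$, made into an algebra by the cross relations of \cite[Definition 2.9]{N1}. Their form will play no role.

The action of $\CA$ on $K(\bw)$ is presupposed by the statement of Theorem \ref{thm:main}. It goes back to \cite[Theorem 9.4.1]{Na1}; for general quivers, see \cite{YZ} and \cite[Theorem 4.16]{N3}. The symbols $q^{\frac{v_i}2}$ and $q^{\frac{w_i}2}$ act on $K(\bw)_\bv$ by the scalars they name. The symbols $a_{i,d}$ and $b_{i,d}$ act as multiplication by $(1-q^{-d})p_d(\CV_i)$ and $(1-q^{-d})p_d(W_i)$. Lastly,
\begin{equation}
\label{eqn:e and f}
e_{i,d}=\pi_{+*}\Big(\CL^d\,\varepsilon(\bL,\bV^+)\,\pi_-^*\Big),\qquad
f_{i,d}=\pi_{-*}\Big(\CL^d\,\varepsilon(\bV^-,\bL)^{-1}\,\pi_+^*\Big).
\end{equation}

We need the following description of $\CA^+$. Write $\bL_a$ for the framed class which consists of a variable $z_a$ at the vertex $i_a$, with zero framing.

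\begin{theorem}[{\cite[Theorem 1.2 and Corollary 2.16]{N2}, \cite{VV2}}]
\label{thm:shuffle}
The algebra $\CA^+$ is generated by the $e_{i,d}$. Moreover, the formula
$$
\sh(e_{i_1,d_1}\cdots e_{i_k,d_k})=\Sym\Big[z_1^{d_1}\cdots z_k^{d_k}\prod_{a<b}\zeta(\bL_a,\bL_b)\Big]
$$
defines an injective $\BF$-linear map from each $\CA_\bn$ to the field of rational functions in $n_i$ variables for each vertex $i$. Here $\Sym$ is the sum over all permutations of variables at the same vertex.
\end{theorem}

\noindent In \cite{N2} the product is twisted by a different line bundle, which affects neither generation nor injectivity. With our twist, the shuffle kernel used there becomes $\zeta(\bL_a,\bL_b)$ times a factor symmetric in $a$ and $b$. That factor only multiplies $\sh$ by a fixed non-zero function on each $\CA_\bn$.

\medskip

On $\CN$ we have $\pi_+^*\kappa=\varepsilon(\bL,\bV^+)\,\varepsilon(\bV^-,\bL)\,\pi_-^*\kappa$. By the projection formula, the two operators \eqref{eqn:e and f} are therefore adjoint for \eqref{eqn:pairing}. Since the $e_{i,d}$ generate $\CA^+$, it follows that
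\begin{equation}
\label{eqn:adjoint}
\iota(x)^\dagger=\iota(x^\dagger)\qquad\text{for all }x\in\CA^+ .
\end{equation}

\subsection{}
\label{sub:fundamental}
For $\bw=\bs^i$, the framing group is $\BC^*$, and it acts trivially on the quiver varieties. If $u$ is its standard character, then
$$
K(\bs^i)=\sF[u^{\pm1}],\qquad\sF=\bigoplus_{\bn\in\nn}\sF_\bn,\qquad\sF_\bn=K_T(\CM_{\bn,\bs^i})\otimes_{\mathrm{Rep}_T}\BF .
$$
Each $\sF_\bn$ is finite-dimensional over $\BF$. The \textbf{vacuum} is $\gamma_0=1\in\sF_\bzero=\BF$.

\begin{lemma}
\label{lem:cyclic}
Every element of $\sF_\bn$ has the form $x\gamma_0$ with $x\in\CA_\bn[u^{\pm1}]$.
\end{lemma}

\begin{proof}
Let $j:\Lambda\hookrightarrow\CM_{\bn,\bs^i}$ be the locus $B_i=0$, and let $p:\Lambda\to\fY_\bn$ forget $A_i$. By the definition of the Hall action, $x\gamma_0=j_*(\ell\cdot p^*x)$, where $\ell$ is a line bundle up to sign. The map $p$ is an open embedding followed by the projection of a vector bundle, so $p^*$ is surjective.

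For any path $\mathfrak p$ in the $X_e,Y_e$, the function $B_i\mathfrak pA_i$ on $\CM_{\bn,\bs^i}$ has non-trivial $T$-weight, so it vanishes at $T$-fixed points. By stability, $B_i=0$ at such points. Thus $\Lambda$ contains the $T$-fixed locus. As the framing group acts trivially, the localization theorem for $T$ shows that $j_*$ is surjective over $\BF[u^{\pm1}]$.
\end{proof}

\section{Stable envelopes and their factorization}

\subsection{}
\label{sub:quantum group}
For $\bw',\bw\in\nn$, let $\sA=\BC^*$ act on $\sX=\bigsqcup_\bv\CM_{\bv,\bw'+\bw}$ by scaling the first summand of the framing $W'\oplus W$. The fixed locus is
$$
\sX^\sA=\bigsqcup_{\bn\in\nn}\sX_\bn,\qquad\sX_\bn=\CM_{\bn,\bw'}\times\bigsqcup_\bv\CM_{\bv,\bw}.
$$
Let $\Stab,\Stab':K(\sX^\sA)\to K(\sX)$ be the stable envelopes \cite[Theorem 1]{OS} for the canonical polarization and its opposite, with slopes infinitesimally close to $0$ on opposite sides, as in \cite{N1}. Here $K$ denotes $T\times G_{\bw'}\times G_\bw$ equivariant $K$-theory, tensored with $\BF$. The $R$-matrix is
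$$
R_{\bw',\bw}={\Stab'}^T\circ\Stab,
$$
where the transpose refers to the untwisted Euler pairings.

A homogeneous vector and covector of $K(\bw')$ determine a matrix coefficient of $R_{\bw',\bw}$. This is a family, indexed by $\bw$, of operators on $K(\bw)$ which depend rationally on the characters $u_1,\dots,u_k$ of $T_{\bw'}$. Expand it in each $u_l$ near $0$ or $\infty$. The algebra $\UU$ is generated by the coefficients of all such expansions, together with the central operators $b_{i,\pm d}$ and $q^{\pm\frac{w_i}2}$.

It is enough to use $\bw'=\bs^i$ for $i\in I$. Indeed, let $\bw'=\bs^{i_1}+\dots+\bs^{i_k}$. The triangle lemma for stable envelopes gives the usual fusion rule (\cite[Section 9]{O}, \cite{OS}): $R_{\bw',\bw}$ is conjugate to the ordered product of the $R_{\bs^{i_l},\bw}(u_l)$. The conjugating map is the iterated stable envelope $\bigotimes_lK(\bs^{i_l})\to K(\bw')$, which is invertible over $\BF(u_1,\dots,u_k)$ and does not involve $\bw$. So every matrix coefficient is a finite $\BF(u_1,\dots,u_k)$-linear combination of products $c_1(u_1)\cdots c_k(u_k)$, where $c_l$ is a matrix coefficient of $R_{\bs^{i_l},\bw}$. Its expansions therefore give no new generators.

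\subsection{} From now on $\bw'=\bs^i$ and $R=R_{\bs^i,\bw}$. Thus $\sA=G_{\bw'}$ has character $u$, and $K(\sX^\sA)=\sF\otimes K(\bw)[u^{\pm1}]$. Let $\bV'$ and $\bV''$ be the tautological framed classes of the two factors of $\sX^\sA$; their $\sA$-weights are $1$ and $0$. The attracting and repelling normal bundles of $\sX^\sA$ are $N(\bV'',\bV')$ and $N(\bV',\bV'')$.

Let $Z\subset\sX$ be the closed set of points which have a limit under $t\in\sA$ as $t\to0$. It is the disjoint union of the attracting sets $Z_\bn$, which are affine bundles over the $\sX_\bn$. On $Z_\bn$, the subrepresentation generated by $W'$ has dimension $\bn$. Hence $\bigcup_{\bm\leq\bn}Z_\bm$ is closed.

It is convenient to normalize the two envelopes in the same way, by setting
$$
\Stab^+=\Stab,\qquad\Stab^-=\kappa\circ\Stab'\circ(\kappa\otimes\kappa)^{-1}.
$$
The class $\kappa\otimes\kappa$ has $\sA$-weight zero, and
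\begin{equation}
\label{eqn:kappa}
\kappa|_{\sX^\sA}=(\kappa\otimes\kappa)\,\varepsilon(\bV',\bV'')\,\varepsilon(\bV'',\bV').
\end{equation}
The line bundles in the normalization axioms of $\Stab$ and $\Stab'$ are $\varepsilon(\bV',\bV'')$ and $\varepsilon(\bV'',\bV')^{-1}$, respectively. So for $\gamma\in\sF_\bn\otimes K(\bw)$, the three axioms give the following.

\medskip
\begin{itemize}
\item \textbf{Support.} $\Stab^\pm(\gamma)$ is the push-forward of a class on $\bigcup_{\bm\leq\bn}Z_\bm$.

\smallskip
\item \textbf{Normalization.} $\Stab^\pm(\gamma)|_{\sX_\bn}=\zeta(\bV',\bV'')\,\gamma$.

\smallskip
\item \textbf{Degree.} For $\bm<\bn$, the ratio $\Stab^\pm(\gamma)|_{\sX_\bm}/\zeta(\bV',\bV'')$ is regular at $u=0$ and $u=\infty$, and it vanishes at $u^{\pm1}=\infty$.
\end{itemize}
\medskip

\noindent In the last property we used that $\zeta(\bV',\bV'')$ is a Laurent polynomial in $u$ with invertible extreme coefficients. Define
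$$
\rho(\alpha)=\frac{\alpha|_{\sX^\sA}}{\zeta(\bV',\bV'')},\qquad J^\pm=\rho\circ\Stab^\pm .
$$

Choose a homogeneous basis $\{\gamma_a\}$ of $\sF$ which contains $\gamma_0$, and write $a<b$ if $\deg\gamma_a<\deg\gamma_b$. An operator $M$ on $\sF\otimes K(\bw)$ has entries defined by $M(\gamma_b\otimes\beta)=\sum_a\gamma_a\otimes M_{ab}(\beta)$. We always regard an entry as a family indexed by $\bw$. Call $M$ \textbf{unitriangular} if $M_{ab}=\delta_{ab}$ except when $a<b$. The matrices $J^\pm$ are unitriangular by the support and normalization axioms.

\begin{definition}
Let $\CB$ be a subalgebra of $\prod_\bw\End(K(\bw))$. A family of operators depending rationally on $u$ is \textbf{$\CB$-valued} if its expansions at $0$ and $\infty$ lie in $\CB((u))$ and $\CB((u^{-1}))$, respectively. A matrix is $\CB$-valued if all its entries are.
\end{definition}

\noindent Such families form an $\BF[u^{\pm1}]$-algebra. We say $\CA^+$-valued instead of $\iota(\CA^+)$-valued, and similarly for $\CA^0$, $\CA^-$ and $\CA$.

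\begin{proposition}
\label{prop:gauss}
We have
$$
R=(J^-)^\dagger\,\omega\,J^+,
$$
where $\omega$ is multiplication by $\omega(\bV',\bV'')$, and the adjoint refers to the product of the pairings \eqref{eqn:pairing}. The matrix $\omega$ is $\CA^0$-valued.
\end{proposition}

\begin{proof}
In terms of the pairings \eqref{eqn:pairing}, the definition of $R$ reads $(R\gamma,\gamma')=(\Stab^+\gamma,\Stab^-\gamma')$. By $\sA$-localization and \eqref{eqn:kappa}, any $\alpha,\alpha'\in K(\sX)$ satisfy
$$
(\alpha,\alpha')=\left(\frac{\alpha|_{\sX^\sA}}{\zeta(\bV'',\bV')},\frac{\alpha'|_{\sX^\sA}}{\zeta(\bV',\bV'')}\right)=\big(\omega\rho(\alpha),\rho(\alpha')\big).
$$
This proves the formula. On $\sX_\bn$ we have
$$
N(\bV',\bV'')=u^{-1}\sum_{j\in I}(\alpha_j\CV''_j+\beta_jW_j),
$$
where $\alpha_j,\beta_j$ are classes on $\CM_{\bn,\bs^i}$ which depend neither on $u$ nor on $\bw$. Its rank is thus an integer combination of the $v_j$ and $w_j$. Its $p_d$ is $u^{-d}$ times a combination of the $a_{j,d}$ and $b_{j,d}$, with coefficients in $\sF_\bn$. Now apply \eqref{eqn:expansion}.
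\end{proof}

\subsection{} The Hecke operators act on $K(\sX)$. We next describe how they interact with $\rho$ and with the support axiom.

\begin{lemma}
\label{lem:drinfeld}
For all $j\in I$ and $d\in\BZ$, we have
$$
\rho\circ e_{j,d}=(e_{j,d}\otimes1+E_{j,d})\circ\rho,
$$
where $E_{j,d}$ is $\CA^+$-valued and preserves the grading of $\sF$. Explicitly, in terms of the Hecke correspondence of the second factor,
\begin{equation}
\label{eqn:E}
E_{j,d}=\pi_{+*}\Big(\omega(\bL,\bV')\cdot\CL^d\,\varepsilon(\bL,\bV''^+)\,\pi_-^*\Big).
\end{equation}
\end{lemma}

\begin{proof}
At an $\sA$-fixed point of $\CN$, the kernel lies either in the first summand of $V^+$ or in the second. So $\CN^\sA$ is the disjoint union of the Hecke correspondences of the two factors of $\sX^\sA$. The moving part of \eqref{eqn:normal} is $N(\bL,\bV'')$ on the first piece and $N(\bL,\bV')$ on the second. By \eqref{eqn:localization}, the restriction of $e_{j,d}(\alpha)$ to $\sX^\sA$ is obtained from that of $\alpha$ by the two correspondences, with kernels
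$$
\CL^d\,\varepsilon(\bL,\bV'^+)\,\zeta(\bL,\bV'')\qquad\text{and}\qquad\CL^d\,\zeta(\bL,\bV')\,\varepsilon(\bL,\bV''^+).
$$
Passing from restrictions to $\rho$ divides each kernel by the ratio between the values of $\zeta(\bV',\bV'')$ on the target and on the source. This ratio is $\zeta(\bL,\bV'')$ on the first piece and $\zeta(\bV',\bL)$ on the second, which gives the two summands.

On $\sX_\bn$, the class $N(\bL,\bV')$ is $u/\CL$ times a class on $\CM_{\bn,\bs^i}$ independent of $u$ and $\bw$. By \eqref{eqn:expansion}, the expansions of $\omega(\bL,\bV')$ have the form $\sum_{k\geq0}h_k^\pm(u/\CL)^{\pm k}$, with $h_k^\pm\in\sF_\bn$. Those of $E_{j,d}$ are therefore $\sum_{k\geq0}u^{\pm k}\,h^\pm_k\otimes e_{j,d\mp k}$.
\end{proof}

\begin{lemma}
\label{lem:support}
The image of $\Stab^\pm:\sF\otimes K(\bw)[u^{\pm1}]\to K(\sX)$ is preserved by all the operators $e_{j,d}$.
\end{lemma}

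\begin{proof}
We first show that this image equals the image of $K(Z)\to K(\sX)$. One inclusion is the support axiom. For the other, list $\nn$ as $\bn_1,\bn_2,\dots$, compatibly with its partial order. The sets $Z^k=Z_{\bn_1}\cup\dots\cup Z_{\bn_k}$ are closed, and they exhaust $Z$ in each $\CM_{\bv,\bs^i+\bw}$ after finitely many steps. There is an exact sequence
$$
K(Z^{k-1})\longrightarrow K(Z^k)\longrightarrow K(Z_{\bn_k})\cong K(\sX_{\bn_k})\longrightarrow0 .
$$
Let $\xi\in K(Z^k)$ have image $\bar\xi\in K(\sX_{\bn_k})$. Its push-forward to $\sX$ restricts on $\sX_{\bn_k}$ to $\ww(N(\bV',\bV'')^\vee)\,\bar\xi$. The factor in front is a polynomial in $u$ with constant term $1$, hence not a zero divisor. By the support and normalization axioms, $\Stab^\pm(\gamma)$ for $\gamma\in K(\sX_{\bn_k})$ thus comes from a class $\xi$ with $\bar\xi=\varepsilon(\bV',\bV'')\gamma$. As $\varepsilon$ is invertible, the other inclusion follows by induction on $k$.

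Now let $y\in\CN$ satisfy $\pi_-(y)\in Z$. Since $\pi_-$ is proper and equivariant, $y$ has a limit as $t\to0$, and then so does $\pi_+(y)$. Hence $\pi_+(\pi_-^{-1}(Z))\subset Z$, and $e_{j,d}$ preserves the image of $K(Z)$.
\end{proof}

\subsection{} By Lemma \ref{lem:cyclic}, we may choose for each $b$ an element $x_b\in\CA_{\deg\gamma_b}[u^{\pm1}]$ with $x_b\gamma_0=\gamma_b$. By Theorem \ref{thm:shuffle}, we may write $x_b$ as an $\BF[u^{\pm1}]$-linear combination of words in the $e_{j,d}$. These choices do not involve $\bw$. Let $\widetilde x_b$ be the operator obtained by replacing each letter $e_{j,d}$ with $e_{j,d}\otimes1+E_{j,d}$, and define a matrix $Y$ by
$$
Y(\gamma_b\otimes\beta)=\widetilde x_b(\gamma_0\otimes\beta).
$$

\begin{proposition}
\label{prop:factor}
The matrix $Y$ is unitriangular and $\CA^+$-valued. Moreover,
$$
Y=J^\pm P^\pm,
$$
where $P^\pm$ is unitriangular and its entries are Laurent polynomials in $u$ on each $K(\bw)_\bv$.
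\end{proposition}

\begin{proof}
Multiply out $\widetilde x_b$. The terms with no factor $E_{j,d}$ contribute $\gamma_b\otimes\beta$, and all the other terms have smaller degree in $\sF$. So $Y$ is unitriangular, and it is $\CA^+$-valued by Lemma \ref{lem:drinfeld}. Since $J^\pm$ fixes $\gamma_0\otimes\beta$, the same lemma gives
$$
Y(\gamma_b\otimes\beta)=\rho\big(x_b\Stab^\pm(\gamma_0\otimes\beta)\big).
$$
By Lemma \ref{lem:support}, the argument of $\rho$ is $\Stab^\pm$ of an element of $\sF\otimes K(\bw)[u^{\pm1}]$. Hence $P^\pm=(J^\pm)^{-1}Y$ has Laurent polynomial entries. It is unitriangular because $J^\pm$ and $Y$ are.
\end{proof}

\begin{proposition}
\label{prop:birkhoff}
The matrices $J^\pm$ and $P^\pm$ are $\CA^+$-valued.
\end{proposition}

\begin{proof}
We treat the sign $+$; for the other sign, exchange $u$ and $u^{-1}$. For $a<b$, the equation $Y=J^+P^+$ reads
\begin{equation}
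\label{eqn:recursion}
J^+_{ab}+P^+_{ab}=Y_{ab}-\sum_{a<c<b}J^+_{ac}P^+_{cb}.
\end{equation}
By induction on $\deg\gamma_b-\deg\gamma_a$, the finite sum $G$ on the right-hand side is $\CA^+$-valued. By the degree axiom, $J^+_{ab}$ is regular at $0$ and vanishes at $\infty$. So the Laurent polynomial $P^+_{ab}$ consists of the terms of negative degree in the expansion of $G$ at $0$, together with the terms of non-negative degree in the expansion of $G$ at $\infty$. Hence $P^+_{ab}\in\iota(\CA^+)[u^{\pm1}]$, and $J^+_{ab}=G-P^+_{ab}$ is $\CA^+$-valued.
\end{proof}

\subsection{} We can now compare the two algebras.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The injectivity of $\iota$ is Proposition \ref{prop:inj} below, so it remains to identify the image.

\smallskip
\emph{The inclusion $\UU\subset\iota(\CA)$.} The entries of $(J^-)^\dagger$ are $\BF$-linear combinations of adjoints of entries of $J^-$. By Proposition \ref{prop:birkhoff} and \eqref{eqn:adjoint}, they are $\CA^-$-valued. By Proposition \ref{prop:gauss}, each entry of $R$ is thus a finite sum of products of an $\CA^-$-valued, an $\CA^0$-valued and an $\CA^+$-valued family. So $R$ is $\CA$-valued, for every $i$. The central generators of $\UU$ lie in $\iota(\CA^0)$, and the inclusion follows from Subsection \ref{sub:quantum group}.

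\smallskip
\emph{The inclusion $\iota(\CA)\subset\UU$.} On $\sX_\bzero$ we have $N(\bV',\bV'')=\CV''_i/u$. By Proposition \ref{prop:gauss} and \eqref{eqn:expansion}, the entry $R_{00}=\omega_{00}$ has the expansions
$$
q^{\pm\frac{v_i}2}\exp\left(\sum_{d\geq1}\frac{q^{\pm d}\,a_{i,\pm d}}{d\,u^{\pm d}}\right).
$$
The constant terms show that $q^{\pm\frac{v_i}2}\in\UU$, and taking logarithms shows that $a_{i,\pm d}\in\UU$. Letting $i$ vary, we get $\iota(\CA^0)\subset\UU$. In particular, $R_{00}^{-1}$ is $\UU$-valued.

The variety $\CM_{\bs^i,\bs^i}$ is an affine space, and $e_{i,0}\gamma_0$ is an $\BF^\times$-multiple of the class of its origin. We may therefore take $\gamma_1=e_{i,0}\gamma_0$ as the basis vector of the line $\sF_{\bs^i}$, with $x_1=e_{i,0}$. Proposition \ref{prop:gauss} gives
$$
R_{01}=R_{00}\,J^+_{01},\qquad R_{10}=(\gamma_1,\gamma_1)^{-1}\,(J^-_{01})^\dagger\,R_{00}.
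$$
So $J^+_{01}$ and $(J^-_{01})^\dagger$ are $\UU$-valued. By \eqref{eqn:recursion} and its analogue for $J^-$, each $J^\pm_{01}$ differs from $Y_{01}=(E_{i,0})_{00}$ by a Laurent polynomial. On $\sX_\bzero$ we have $N(\bL,\bV')=u/(q\CL)$, so the first factor in \eqref{eqn:E} is
$$
\omega(\bL,\bV')=q^{-\frac12}+\frac{q^{\frac12}-q^{-\frac12}}{1-u/\CL}.
$$
The expansion of $J^\pm_{01}$ at $0$ minus its expansion at $\infty$ is therefore
$$
\big(q^{\frac12}-q^{-\frac12}\big)\sum_{d\in\BZ}u^de_{i,-d}.
$$
The sign $+$ shows that $e_{i,d}\in\UU$ for all $d$. The sign $-$, together with \eqref{eqn:adjoint}, shows that $f_{i,d}\in\UU$. These elements and $\CA^0$ generate $\CA$, by Theorem \ref{thm:shuffle}.
\end{proof}

\begin{remark}
The proof, including the Appendix, uses only two properties of $T$. These are Theorem \ref{thm:shuffle} and the existence of a cocharacter on which $q$ and all $t_e$, $q/t_e$ have positive weight. It applies unchanged to any subtorus with these properties; compare \cite[Remark 2.4]{N1}.
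\end{remark}

\section{Appendix}

\subsection{} It remains to show that the action of $\CA$ is faithful. We use the same test vectors as \cite[Section 4]{N1}.

Let $\{u_s\}_{s\in\Sigma}$ be the coordinate characters of $T_\bw$. Each $s$ belongs to a vertex, so every subset $S\subset\Sigma$ has a size $|S|\in\nn$. Let $o_S\in\CM_{|S|,\bw}$ be the point at which $A$ is the projection onto the coordinates in $S$ and all other maps vanish. Write $\bV_S$ for the tautological framed class at $o_S$, and $\bL_S$ for the same class with zero framing. The tangent class $N(\bV_S,\bV_S)$ contains no trivial weight, so $o_S$ is an isolated fixed point of $T\times T_\bw$.

Let $[S]$ be $\kappa$ times the class of $o_S$, so that $([S],\beta)=\beta|_{o_S}$. The classes $[S]$ are pairwise orthogonal, have non-zero norms, and are eigenvectors for $\CA^0$.

\begin{lemma}
\label{lem:fixed}
There are constants $c_\bn\in\BF^\times$ such that, for all $x\in\CA_\bn$,
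$$
x^\dagger[S]=c_\bn\sum_{S_0\subset S,\ |S\setminus S_0|=\bn}\sh(x)(u_s)_{s\in S\setminus S_0}\cdot\zeta(\bL_{S\setminus S_0},\bV_{S_0})\cdot[S_0].
$$
All the factors $\zeta(\bL_{S\setminus S_0},\bV_{S_0})$ are non-zero.
\end{lemma}

\begin{proof}
The fixed points of the Hecke correspondence above $o_S$ are the pairs $(o_S,o_{S\setminus s})$, for $s\in S$ at the vertex $i$. At such a point, \eqref{eqn:normal} equals
$$
N(\bL_s,\bV_{S\setminus s})+\sum_{e=\oii}\Big(\frac1{t_e}+\frac{t_e}q\Big)-\frac1q .
$$
Each weight occurring in $N(\bL_s,\bV_{S\setminus s})$ either is $q^{-1}$ or involves $u_{s'}/u_s$ for some $s'\neq s$, so none is trivial. By \eqref{eqn:localization}, there is $c_i\in\BF^\times$ such that
$$
(e_{i,d}\beta)|_{o_S}=c_i\sum_su_s^d\,\zeta(\bL_s,\bV_{S\setminus s})\,\beta|_{o_{S\setminus s}} .
$$
Iterate this formula along a word $x$ in the $e_{i,d}$. As $\zeta$ is multiplicative in each argument, the sum over all orders of removing the elements of $S\setminus S_0$ produces $\sh(x)\,\zeta(\bL_{S\setminus S_0},\bV_{S_0})$. The lemma follows from \eqref{eqn:adjoint}, with $c_\bn=\prod_ic_i^{n_i}$.
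\end{proof}

\begin{proposition}
\label{prop:inj}
The map $\iota$ is injective.
\end{proposition}

\begin{proof}
Suppose that $\phi\neq0$ lies in the kernel. Choose $(\bm,\bn)$ maximal such that the component of $\phi$ in $\CA_\bm\otimes\CA^0\otimes\CA_\bn^\dagger$ is non-zero, and write this component as $\sum_kx_kg_ky_k^\dagger$. Choose $\bw$ and a decomposition
$$
\Sigma=M\sqcup M'\sqcup S\sqcup S',\qquad|M|=\bm,\quad|M'|=\bn,
$$
with $|S|$ and $|S'|$ arbitrary. A homogeneous term $xgy^\dagger$ of $\phi$ contributes
$$
\big(gy^\dagger[M'\sqcup S],\ x^\dagger[M\sqcup S]\big)
$$
to the quantity $(\phi[M'\sqcup S],[M\sqcup S])=0$. By Lemma \ref{lem:fixed} and orthogonality, only the classes $[S_0]$ with $S_0\subset S$ enter this pairing. Such a class requires $x$ and $y$ to have degrees $\bm+\br$ and $\bn+\br$, where $\br=|S\setminus S_0|$. By maximality, $S_0=S$. After dividing by a non-zero factor independent of $k$, we get
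\begin{equation}
\label{eqn:vanishing}
\sum_k\sh(x_k)(u_s)_{s\in M}\cdot\sh(y_k)(u_s)_{s\in M'}\cdot g_k|_{o_S}=0 .
\end{equation}

Let $\BL=\BF(u_s)_{s\in M\sqcup M'}$. Since $\sh$ is injective and $M$, $M'$ are disjoint,
$$
G=\sum_k\sh(x_k)(u_s)_{s\in M}\cdot\sh(y_k)(u_s)_{s\in M'}\cdot g_k
$$
is a non-zero element of $\BL\otimes_\BF\CA^0$. Equation \eqref{eqn:vanishing} says that $G$ is killed by the substitution
$$
a_{i,d}\mapsto(1-q^{-d})\sum_{s\in S_i}u_s^d,\qquad b_{i,d}\mapsto(1-q^{-d})\sum_{s\in\Sigma_i}u_s^d,\qquad v_i\mapsto|S|_i,\qquad w_i\mapsto|\Sigma|_i,
$$
where the subscript $i$ selects the part at the vertex $i$.

Only finitely many $a_{i,d}$ and $b_{i,d}$ occur in $G$. Their images are algebraically independent over $\BL$ once all coordinates of $|S|$ and $|S'|$ are large, because finitely many distinct power sums in sufficiently many variables are independent. So the coefficient in $G$ of each monomial in the $a_{i,d},b_{i,d}$ is a Laurent polynomial in the $q^{\frac{v_i}2},q^{\frac{w_i}2}$ which vanishes for all large $|S|$ and $|S'|$. Since $q$ is not a root of unity, this coefficient is zero. Hence $G=0$, a contradiction.
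\end{proof}

\end{document}
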